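\documentclass[fleqn]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\links}{\Gamma}
\newcommand{\prof}{\rho}
\newcommand{\game}{\mathcal{G}}
\newcommand{\depth}{\kappa}
\newcommand{\gad}{\mathfrak{G}}
\newcommand{\msg}{\mathrm{msg}}
\newcommand{\Exp}{\mathbb{E}}

\title{Online Locality of\\Locally Checkable Problems on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
\noindent A randomized online-LOCAL algorithm labels the nodes of a graph one at a time, using global memory and a bounded lookahead around each node. This model subsumes classical, quantum, and non-signaling distributed algorithms. We study it for locally checkable problems on arbitrary bounded-degree trees with inputs.

We show that above logarithmic locality it is no stronger than deterministic distributed computing: every solvable problem either has a deterministic $O(\log n)$-round algorithm, or has locality $\Theta(n^{1/k})$ in both models, for the same computable~$k$. In the latter case, we also determine the best success probability that is achievable with smaller locality.
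\end{abstract}


\section{Introduction}
\label{sec_intro}
A node of a large network often has to act on what it can learn from its vicinity. The LOCAL model~\cite{Linial92} measures the difficulty of such a task by its \emph{locality}, the radius of the neighborhood that a node has to inspect. Naor and Stockmeyer~\cite{NS95} singled out the locally checkable labeling problems (LCLs), whose solutions can be verified within a constant radius. Colorings, maximal independent sets, and maximal matchings in graphs of bounded degree are examples.

The model has since been equipped with additional resources, among them shared randomness, quantum communication, sequential processing, and global memory. A basic question is which of these reduce the locality of some LCL. We answer it for all problems on trees whose locality is more than logarithmic.

\paragraph{LCLs on Trees.} For classical algorithms, the super-logarithmic region is completely understood. Chang and Pettie~\cite{CP19} exhibited problems of locality~$\Theta(n^{1/k})$ for every $k \ge 1$ and proved that locality~$n^{o(1)}$ can be improved to $O(\log n)$. Balliu et al.~\cite{BBOS21} showed that there are no problems between $\omega(\sqrt{n})$ and $o(n)$, and Chang~\cite{Chang20} established the remaining gaps. Hence, a solvable LCL on trees has locality $O(\log n)$ or $\Theta(n^{1/k})$ for some integer~$k$. The case that applies is decidable, and private randomness does not change it.

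\paragraph{Online Locality.} In the online-LOCAL model of Akbari et al.~\cite{Akbari23}, an adversary presents the nodes one by one. The algorithm sees the neighborhood of radius~$T$ of the presented node, remembers everything it has seen, and has to label the node at once. The randomized version, in which the adversary does not know the random bits, simulates the quantum-LOCAL model, even with shared entanglement, as well as bounded-dependence and non-signaling distributions and the sequential and dynamic variants of LOCAL~\cite{Akbari25}. One lower bound in this model therefore covers all of them.

The additional power is real. On general graphs, shared randomness alone can reduce the locality of an LCL from $\Omega(\sqrt n)$ to $O(\log n)$~\cite{Shared25}. On trees, sinkless orientation has deterministic locality~$\Theta(\log n)$ and randomized locality $O(\log\log n)$~\cite{CKP19,GS17}, and quantum algorithms solve every LCL of locality~$O(\log^* n)$ in constant time~\cite{FLS26}.

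Above $\log n$, no such separation is known on trees, and there are partial results that rule one out. Extending~\cite{Akbari23}, Dhar et al.~\cite{Dhar24} proved that randomized online-LOCAL and deterministic LOCAL agree in this region for \emph{regular trees without inputs}. For general trees, they showed that problems of linear locality remain linear, which leaves the whole range between $\log n$ and $\sqrt n$ open. Recently, d'Amore and Lievonen~\cite{DL26} proved for general trees that a \emph{bounded-dependence} distribution of locality~$n^{o(1)}$ yields a deterministic algorithm of locality~$O(\log n)$. Their simulation has polynomial overhead, so it does not exclude a polynomial quantum speedup. Also, it does not apply to shared entanglement, non-signaling distributions, or online algorithms.

\paragraph{Our Contribution.} We settle the super-logarithmic region for general trees. If an LCL has a randomized online algorithm of locality~$o(n^{1/k})$, then it has a deterministic LOCAL algorithm of locality~$O(n^{1/(k+1)})$. If it has one of locality~$n^{o(1)}$, then it has a deterministic LOCAL algorithm of locality~$O(\log n)$. Any positive constant success probability suffices. In particular, no LCL on trees of super-logarithmic locality admits an asymptotic quantum advantage. By the examples above, neither the restriction to trees nor the threshold~$\log n$ can be dropped. Moreover, for a problem of locality~$\Theta(n^{1/k})$ we show that the best success probability with locality~$T$ is $\exp(-\Theta(n/T^k))$, for $T$ between constant multiples of $\log^* n$ and $n^{1/k}$.

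We view an online algorithm as a player with lookahead~$T$, and follow the method by which Zimmermann~\cite{Zimmermann15}, building on~\cite{HKT12,KZ16}, solves delay games with WMSO$+$U winning conditions. He abstracts blocks of the input by an equivalence relation of finite index and keeps only the abstractions with infinitely many witnesses. This gives a finite game without lookahead. A strategy with lookahead is transferred to this game by confronting it with witnesses that exceed the lookahead, but only by a constant. For him, this control over the length keeps the counters of an automaton in check. For us, it bounds the size of $k$ nested levels of blocks by $O(T^k)$, which gives the exact exponent.

On trees, path types and pumping are due to Chang and Pettie~\cite{CP19}. Our finite game reformulates the criterion of~\cite{CP19,Chang20} in terms of the label sets of~\cite{BCMOS21}, and the deterministic algorithm in Lemma~\ref{lem_upper} is the one from these works. Presenting the middle parts of a tree before revealing how they are connected is an idea from~\cite{Akbari23,Dhar24}.

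The main new step is the lower bound in Lemma~\ref{lem_lower}. The classical proofs fix the most likely output in the middle of every long path and use that distant outputs are independent, which fails in the presence of global memory. Nor can the adversary guess all these outputs, as each path carries $\Theta(T)$ further paths. Instead, we define a strategy in the finite game by a majority vote among indistinguishable copies of each path. When this strategy loses, there is one wrong label at the top level, and we follow it down through the $k$ levels. Shuffling the copies makes each of these $k$ steps succeed with constant probability.


\section{Definitions}
\label{sec_defs}
Throughout, we fix a degree bound~$\Delta \ge 3$. Binary relations are composed from left to right. Constants hidden in asymptotic notation may depend on the problem under consideration, but on nothing else.

\paragraph{Locally Checkable Problems.}
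An LCL~$\Pi = (\Sigma, Q, N, E)$ consists of a finite set~$\Sigma$ of input letters, a finite non-empty set~$Q$ of output labels, a node constraint~$N$, and a symmetric edge constraint~$E \subseteq Q \times Q$. Every letter~$a$ has a degree~$\deg(a) \in \set{1, \ldots, \Delta}$, each of these degrees occurs, and $N(a) \subseteq Q^{\deg(a)}$.

An \emph{instance} is a finite tree with at least two nodes in which every node carries a letter of its degree. Each edge consists of two half-edges, and the half-edges at a node are numbered; we also call them its \emph{ports}. A \emph{solution} labels all half-edges by elements of $Q$ such that the tuple at each node with letter~$a$ is in $N(a)$ and the pair on each edge is in $E$. We say that $\Pi$ is \emph{solvable} if every instance has a solution.

On trees, every LCL in the sense of~\cite{NS95} can be put into this form by letting the labels describe neighborhoods of constant radius, see, e.g.,~\cite{BCMOS21}. This changes the locality by an additive constant. The same holds for the online algorithms defined next, which can first determine their outputs at all nodes close to the presented one.

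\paragraph{Algorithms.}
The nodes have distinct identifiers of size polynomial in the number~$n$ of nodes, and all algorithms know $n$. In a \emph{LOCAL algorithm} of locality~$T = T(n)$, every node labels its half-edges based on its neighborhood of radius~$T$, i.e., after $T$ rounds of communication. In a randomized LOCAL algorithm, the nodes also have private random bits.

A \emph{randomized online algorithm} of locality~$T$ faces an adversary who fixes an instance, the identifiers, and an order~$v_1, \ldots, v_n$ of the nodes in advance. In step~$j$, the algorithm sees the forest induced by the nodes at distance at most~$T$ from $v_1, \ldots, v_j$, with its letters, port numbers, and identifiers, and with $v_1, \ldots, v_j$ distinguished. It then labels the half-edges of $v_j$ irrevocably, using unlimited memory and random bits. Its \emph{success probability} for $n$ is the minimum, over all choices of the adversary, of the probability of producing a solution. Every LOCAL algorithm is also a randomized online algorithm of the same locality.

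\paragraph{Messages.}
A \emph{fragment} is like an instance, but it may have \emph{open} ports, i.e., half-edges without a partner, and it may consist of a single node. A labeling of a fragment is \emph{valid} if it satisfies the constraints of all nodes and of all complete edges.

A \emph{message} is a set~$S \subseteq Q$. A labeling \emph{respects} a message placed on a port if the label of that port is in the message. Assume that messages are placed on all open ports of a fragment but one. Then, the fragment \emph{sends} through the remaining port the message consisting of all $p \in Q$ such that $(p,q) \in E$ for some label~$q$ that this port has in a valid labeling respecting the messages. These are the labels that a neighbor could use on its side of the edge.

A set~$X$ of messages is \emph{closed} if every single node with messages from $X$ on all ports but one sends a message from $X$. A closed set is non-empty, as there are letters of degree one. A \emph{conflict} in $X$ is a letter~$a$ together with messages~$S_1, \ldots, S_{\deg(a)} \in X$ such that $N(a) \cap (S_1 \times \cdots \times S_{\deg(a)}) = \emptyset$.

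\begin{remark}
\label{rem_extend}
Let $X$ be closed and conflict-free. Then, every fragment with messages from $X$ on all its open ports has a valid labeling that respects them: pick a root, compute the messages sent towards it, and choose labels from the root outwards.
\end{remark}


\section{An Equivalence Relation for Paths}
\label{sec_equiv}
Fix $\Pi = (\Sigma, Q, N, E)$ and let $h = 2^{|Q|^2}$. A \emph{link} over a set~$X$ of messages consists of a letter of degree at least two, two distinct ports called \emph{left} and \emph{right}, and a message from $X$ on each of the other ports, the \emph{side ports}. Let $\links(X)$ be the finite alphabet of these links. A word~$u \in \links(X)^+$ describes a path: join the right port of each link to the left port of the next one.

The \emph{profile}~$\prof(u) \subseteq Q \times Q$ contains $(q,q')$ if this path has a valid labeling that respects the messages and has $q$ on the left port of the first link and $q'$ on the right port of the last link. We call $u$ a \emph{witness} for $\prof(u)$, and write $u \equiv v$ if $\prof(u) = \prof(v)$. Since
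\begin{equation}
\label{eq_compose}
\prof(uv) = \prof(u) \circ E \circ \prof(v) \enspace,
\end{equation}
the relation~$\equiv$ is a congruence. Its index is at most $h$. A profile is \emph{$X$-recurrent} if it has infinitely many witnesses in $\links(X)^+$. The following lemma corresponds to the properties of witness languages used in~\cite{Zimmermann15}.

\begin{lemma}
\label{lem_witness}
Let $X$ be a set of messages.
\begin{enumerate}
\item\label{lem_witness_long} If $u \in \links(X)^+$ and $|u| > h$, then $\prof(u)$ is $X$-recurrent.
\item\label{lem_witness_dense} For every $m \ge 1$, every $X$-recurrent profile has a witness~$u \in \links(X)^+$ with $m \le |u| \le m+h$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|u| > h$, then two of the first $h+1$ non-empty prefixes of $u$ are equivalent. Thus, $u = xyz$ with $x$ non-empty, $1 \le |y| \le h$, and $xy^jz \equiv u$ for all $j \ge 0$. This proves the first claim. For the second one, let $u$ be a shortest witness of length at least $m$. If $|u| > m+h$, then $xz$ would be a shorter one.
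\qed
\end{proof}

A \emph{split} of a profile~$\prof$ is a pair~$(L,R)$ of messages with $L \times R \subseteq E \circ \prof \circ E$. If a path with profile~$\prof$ announces $L$ to its left neighbor and $R$ to its right neighbor, then these two can choose their labels independently of each other. Splits arise from fixing one label inside the path.

\begin{remark}
\label{rem_split}
Let $u, v \in \links(X)^+$ and $q \in Q$. By~(\ref{eq_compose}), the messages
\[
L = \set{p \mid (p,q) \in E \circ \prof(u)} \quad\text{and}\quad R = \set{p \mid (q,p) \in E \circ \prof(v) \circ E}
\]
form a split of $\prof(uv)$.
\end{remark}


\section{Reducing Online Locality to a Finite Game}
\label{sec_main}
We are now ready for the main result.

\begin{theorem}
\label{thm_main}
For every solvable LCL~$\Pi$ on trees, exactly one of the following holds.
\begin{enumerate}
\item $\Pi$ has a deterministic LOCAL algorithm of locality~$O(\log n)$.
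\item There is an integer~$k \ge 1$ such that $\Pi$ has a deterministic LOCAL algorithm of locality~$O(n^{1/k})$, while the success probability of every randomized online algorithm of locality~$o(n^{1/k})$ tends to zero.
\end{enumerate}
The case that applies and the number~$k$ are computable from $\Pi$.
\end{theorem}

Both cases are governed by a finite game~$\game(\Pi)$ in which neither $n$ nor the locality appears. In round~$0$, Player~$O$ picks a closed set~$X_0$ of messages. In round~$i > 0$, Player~$I$ presents all $X_{i-1}$-recurrent profiles. Player~$O$ has to answer with a closed set~$X_i \supseteq X_{i-1}$ such that each of these profiles has a split~$(L,R)$ with $L, R \in X_i$. She loses as soon as her set has a conflict.

As Player~$I$ has no choices, a strategy that survives the rounds~$0, \ldots, k$ is just a sequence~$X_0 \subseteq \cdots \subseteq X_k$ of legal conflict-free moves. We call it a \emph{$k$-chain}. The \emph{depth}~$\depth(\Pi)$ is the least $k$ for which there is no $k$-chain, and $\infty$ if there is no such $k$.

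\begin{lemma}
\label{lem_depth}
Let $\Pi$ be solvable. Then, $\depth(\Pi)$ is positive and computable. If it is infinite, then there is a set~$X$ such that $X, X, \ldots, X$ is a chain, for any number of repetitions.
\end{lemma}

\begin{proof}
The messages sent by fragments with exactly one open port form a closed set. A conflict in it would yield an instance without a solution, so it is a $0$-chain.

There are $2^{|Q|}$ messages and closed sets are non-empty. Hence, every $2^{|Q|}$-chain satisfies $X_{i-1} = X_i$ for some $i$, and Player~$O$ can repeat this set forever. So, it suffices to search for $k$-chains with $k \le 2^{|Q|}$. This is effective: by Lemma~\ref{lem_witness}, the $X$-recurrent profiles are those of the words in $\links(X)^+$ of length between $h+1$ and $2h+1$.
\qed
\end{proof}

First, we turn a strategy for Player~$O$ into a distributed algorithm. This is the rake-and-compress~\cite{MR85} algorithm of~\cite{CP19,Chang20}. We include the proof, as our game is phrased differently and as Section~\ref{sec_tight} builds on it.

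\begin{lemma}
\label{lem_upper}
A solvable LCL~$\Pi$ has a deterministic LOCAL algorithm of locality~$O(n^{1/k})$ if $\depth(\Pi) = k < \infty$, and one of locality~$O(\log n)$ if $\depth(\Pi) = \infty$.
\end{lemma}

\begin{proof}
Let $\ell = h+1$ and let $\gamma \ge 1$ be a parameter. We delete the nodes of the instance in phases, each consisting of $\gamma$ rake steps followed by one compress step. Degrees refer to the current forest. A \emph{rake step} deletes all nodes of degree at most one, except that of two adjacent such nodes only the one with the smaller identifier is deleted. A \emph{compress step} deletes every maximal path of nodes of degree two that has at least $\ell$ nodes.

Consider a phase that starts with at most $m$ nodes. A node that survives a rake step and has degree at most one afterwards has lost a neighbor in this step. Hence, after the $\gamma$ rake steps, every node of degree at most one is the end of a path of $\gamma$ deleted nodes, one from each step. These paths are disjoint, since a raked node has at most one neighbor when it is deleted. So, at this point there are
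\begin{equation}
\label{eq_count}
\begin{array}{l}
\text{at most $m/\gamma$ nodes of degree at most one,}\\
\text{at most $2m/\gamma$ nodes of degree other than two, and}\\
\text{at most $2m/\gamma$ maximal paths of nodes of degree two.}
\end{array}
\end{equation}
Therefore, at most $2\ell m/\gamma$ nodes survive the phase.

If $\depth(\Pi) = k$, then we pick $\gamma = \lceil 2\ell n^{1/k} \rceil$ and a $(k-1)$-chain~$X_0, \ldots, X_{k-1}$. After the rake steps of phase~$k$, at most $n(2\ell)^{k-1}/\gamma^k < 1$ nodes of degree at most one are left, i.e., the forest is empty. If $\depth(\Pi) = \infty$, then we pick $\gamma = 4\ell$ and let all $X_i$ be the set~$X$ from Lemma~\ref{lem_depth}. Here, the forest is empty after $O(\log n)$ phases.

Next, all compressed paths are divided in parallel into \emph{segments} of $\ell$ to $2\ell$ nodes, with a single \emph{separator} between consecutive segments. To this end, disregard the first and the last $\ell$ nodes of the path, and compute a maximal independent set in the $\ell$-th power of the rest. This takes $O(\log^* n)$ rounds~\cite{Linial92}. A separator counts as being deleted directly after its two segments.

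Now, messages are sent in the order of deletion. A raked node with a remaining neighbor has received messages on all other ports and sends the resulting message to this neighbor. A segment of phase~$i$ has received messages on all its side ports. Inductively, these are in $X_{i-1}$, so the segment, read in either direction, is a word in $\links(X_{i-1})^+$. Its profile is $X_{i-1}$-recurrent by Lemma~\ref{lem_witness}.\ref{lem_witness_long}. The segment picks a split~$(L,R)$ with $L, R \in X_i$ and sends $L$ to the left and $R$ to the right. As the sets are closed and increasing, all messages of the rake steps of phase~$i$ are in $X_{i-1}$ and those of its compress step are in $X_i$.

Finally, labels are chosen in the reverse order, always respecting the messages received. Separators and raked nodes without a remaining neighbor can do so, because the sets~$X_i$ are conflict-free. Every other raked node can do so by the definition of the message it has sent, and a segment by the definition of a split. The result is a solution. With $P$ phases, the algorithm takes $O(P\gamma + \log^* n)$ rounds, which gives the claimed bounds.
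\qed
\end{proof}

Conversely, an online algorithm that cannot see across long blocks is forced to play $\game(\Pi)$.

\begin{lemma}
\label{lem_lower}
Let $\Pi$ be solvable with $\depth(\Pi) = k < \infty$. There is a constant~$c$ such that for all integers~$T \ge 1$ and $n \ge cT^k$, every randomized online algorithm of locality~$T$ has success probability at most $\exp(-n/(cT^k))$ for $n$.
\end{lemma}

\begin{proof}
We construct one instance~$Z$, which does not depend on the algorithm, and a probability distribution over identifiers and orders for it. Then, we bound the probability of success under this distribution for every fixed value of the algorithm's random bits. By averaging, the same bound holds for one fixed choice of the adversary.

\paragraph{Gadgets.}
A \emph{gadget} is a fragment with exactly one open port. We treat gadgets as terms, i.e., they remember how they were built. Given a finite set~$P$ of gadgets, add to it all gadgets that consist of a new node with one open port and with members of $P$ attached to all its other ports. Let $\langle P \rangle$ be the result of applying this operation $2^{|Q|}$ times. We put $\gad_0 = \langle \emptyset \rangle$ and define $\gad_i$ for $i = 1, \ldots, k$ as follows.

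For every map~$\sigma \colon \gad_{i-1} \rightarrow 2^Q$ and every $\sigma(\gad_{i-1})$-recurrent profile, use Lemma~\ref{lem_witness}.\ref{lem_witness_dense} to fix a witness in $\links(\sigma(\gad_{i-1}))^+$ of length between $4T+5$ and $4T+5+h$. To each of its side ports, attach a gadget that $\sigma$ maps to the message on this port. The resulting fragment~$B$, i.e., the path together with its side gadgets, is a \emph{block of level~$i$}. Its \emph{center} is node number~$2T+3$ of the path, and its \emph{marked port} is the right port of the center.

A block~$B$ has two open ports. Closing one of them by a leaf, called the \emph{cap}, yields the two \emph{path gadgets}~$B^{\mathrm{L}}$ and $B^{\mathrm{R}}$, in which the left and the right port remains open, respectively. The cap is not part of $B$. We define
\[
\gad_i = \langle\, \gad_{i-1} \cup \set{B^{\mathrm{L}}, B^{\mathrm{R}} \mid B \text{ is a block of level } i} \,\rangle \enspace.
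\]
By induction, $\gad_i$ has $O(1)$ members, each of them with $O(T^i)$ nodes.

\paragraph{The Instance.}
A \emph{trial} is a tree that consists of a node, its \emph{top}, with gadgets from $\gad_k$ attached to all ports, and that contains at least one block. Altogether, the trials have at most $c_1T^k$ nodes, for some constant~$c_1$. Let $c = 2c_1(2|Q|)^k$ and $M = \lfloor n/(c_1T^k) \rfloor$, so that $M \ge n/(2c_1T^k)$.

Take $M$ copies of every trial and select in each copy the cap of an outermost block. Join the selected caps into a path, and prolong this path until the total number of nodes is $n$. Its nodes have degree at most three and receive arbitrary letters and port numbers that fit their new degrees. This is the instance~$Z$.

Two occurrences of blocks in $Z$ are either disjoint, or one of them lies in a side gadget of the other and has smaller level. The \emph{level} of a node is the level of the innermost occurrence containing it, and $k+1$ if there is none. An occurrence is connected to the rest of $Z$ only by the two edges at the ends of its path. Hence, its center has distance at least $2T+3$ from all nodes outside of it. Of any two centers, one lies outside the occurrence of the other, so we obtain:
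\begin{equation}
\label{eq_far}
\begin{array}{l}
\text{Every center has distance at least $2T+3$ from all other centers}\\
\text{and from all nodes of higher level.}
\end{array}
\end{equation}

\paragraph{Order and Identifiers.}
Fix an assignment of the identifiers~$1, \ldots, n$. For every block~$B$, enumerate its occurrences as $o_1, \ldots, o_r$ and draw a uniformly random permutation~$\pi_B$ of $\set{1, \ldots, r}$, independently for different blocks. The balls of radius~$T$ around all centers are pairwise disjoint, and those of the occurrences of $B$ are copies of the same part of $B$. We move the identifiers of the ball in $o_{\pi_B(j)}$ to the corresponding nodes of the ball in $o_j$.

The adversary begins with a \emph{preview}, in which it presents all centers. It goes through the blocks in a fixed order, and among the centers of $B$ it presents that of $o_j$ at position~$\pi_B(j)$. Then, it continues with the \emph{stages}~$k+1, k, \ldots, 1$. In stage~$i$, it presents the remaining nodes of level~$i$ in a fixed order.

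By~(\ref{eq_far}), the ball around a center of level at most $i$ is a connected component of the visible forest until stage~$i$ begins. The permutations only exchange isomorphic components of this kind, together with their identifiers and their positions in the order. Thus, what the algorithm sees before stage~$i$ does not depend on the permutations of the blocks of level at most $i$, and what it sees in the preview does not depend on any permutation.

Now, fix the random bits of the algorithm. We conclude the following.
\begin{itemize}
\item[(A)] For every block~$B$ there is a list~$q_{B,1}, \ldots, q_{B,r}$ of labels, which does not depend on the permutations, such that the marked port of $o_j$ is labeled by~$q_{B,\pi_B(j)}$.
\item[(B)] The labels at the nodes of level greater than $i$ are determined by the permutations of the blocks of level greater than $i$.
\end{itemize}
Let $q_B$ be a most frequent entry of the list of $B$. It makes up a fraction of at least $1/|Q|$ of the list.

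\paragraph{A Play of the Finite Game.}
We use the labels~$q_B$ to assign a message~$\msg(G)$ to every $G \in \gad_k$, by induction over its construction. If $G$ consists of a new node with smaller gadgets attached, then $\msg(G)$ is the message this node sends when it receives their messages. For a block~$B$, replace every side gadget by its message. This yields a word~$uv$ of links, where $u$ ends with the center. Let $\msg(B^{\mathrm{L}})$ and $\msg(B^{\mathrm{R}})$ be the messages~$L$ and $R$ from Remark~\ref{rem_split} for $u$, $v$, and~$q_B$.

Let $X_i = \msg(\gad_i)$. These sets are increasing. They are also closed: each of the $2^{|Q|}$ steps defining $\langle P \rangle$ adds all messages that a single node can send on receiving the previous ones, and there are only $2^{|Q|}$ messages. Now, consider an $X_{i-1}$-recurrent profile, and let $B$ be the block of level~$i$ constructed for this profile and for the restriction~$\sigma$ of $\msg$ to $\gad_{i-1}$. Then, the word~$uv$ obtained from $B$ is a witness for the profile. Hence, $\msg(B^{\mathrm{L}}), \msg(B^{\mathrm{R}}) \in X_i$ form a split of it.

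So, $X_0, \ldots, X_k$ are legal moves of Player~$O$. As there is no $k$-chain, one of these sets has a conflict, and thus so does $X_k$. In other words, there is a node with gadgets from $\gad_k$ attached to all ports whose messages form a conflict. This tree contains a block: a gadget~$G$ without blocks actually sends $\msg(G)$, so otherwise the tree would be an instance without a solution. Hence, it is a trial. We fix such a trial and call it \emph{critical}. By~(A), this choice does not depend on the permutations.

\paragraph{Following a Wrong Label.}
The \emph{entry} of an occurrence of a gadget~$G$ is the half-edge to which its open port is attached. The occurrence is \emph{wrong} if the algorithm gives the entry a label outside of $\msg(G)$. The level of a path gadget is that of its block; its entry is at a node of higher level.

For $0 \le i \le k$, we say that a copy of the critical trial is \emph{$i$-doomed} if it contains
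\begin{itemize}
\item a violated node or edge constraint that involves only nodes of level greater than $i$, or
\item a wrong path gadget of level at most $i$ whose entry is at a node of level greater than $i$.
\end{itemize}
By~(B), this property is determined by the permutations of level greater than~$i$. If some copy is $0$-doomed, then the algorithm fails, as there are no blocks of level zero.

Consider a wrong gadget whose entry is at a node of level~$j \ge 1$. If it is not a path gadget, then its first node has level~$j$ as well. By the definition of $\msg$, either the constraint of this node or that of the edge at the entry is violated, or one of the gadgets attached to the node is wrong. Repeating this argument, we reach a violated constraint among nodes of level~$j$ or a wrong path gadget with its entry at level~$j$. Therefore:
\begin{equation}
\label{eq_descend}
\begin{array}{l}
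\text{A copy of the critical trial that contains a wrong gadget}\\
\text{with its entry at level~$j$ is $(j-1)$-doomed.}
\end{array}
\end{equation}

We apply this twice. First, at the top of a copy of the critical trial, the node constraint is violated or one of the attached gadgets is wrong, because their messages form a conflict. So, all $M$ copies are $k$-doomed.

Second, assume that a copy contains a wrong occurrence of $B^{\mathrm{L}}$ or $B^{\mathrm{R}}$ of level~$i$ whose marked port has the label~$q_B$. We claim that the copy is $(i-1)$-doomed. Let $p$ be the label of the entry and consider the part of the path between the entry and the marked port. All nodes involved have level at least~$i$, so we are done if a constraint is violated there. By~(\ref{eq_descend}), we are also done if one of the side gadgets of this part is wrong. In the remaining case, the algorithm's labels show $(p, q_B) \in E \circ \prof(u)$ for $B^{\mathrm{L}}$, and $(q_B, p) \in E \circ \prof(v) \circ E$ for $B^{\mathrm{R}}$. This says that $p$ is in the message of the gadget, which contradicts the gadget being wrong.

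\paragraph{Counting.}
Let $z_i$ be the number of $i$-doomed copies of the critical trial, so $z_k = M$. Let $1 \le i \le k$ and condition on the permutations of level greater than~$i$. This fixes the $i$-doomed copies. Those that are doomed due to a violated constraint or due to a path gadget of level less than $i$ are certainly $(i-1)$-doomed. In each of the others, select a wrong path gadget of level~$i$ with its entry at a higher level. By~(B), this selection can be made without looking at the permutations of level~$i$.

Let $m_B$ be the number of selected occurrences of the block~$B$, and let $Y_B$ be the number of those whose marked port has the label~$q_B$. As just shown, each of the latter makes its copy $(i-1)$-doomed. Thus,
\[
z_{i-1} \ge \Big(z_i - \sum\nolimits_B m_B\Big) + \sum\nolimits_B Y_B \enspace.
\]
By~(A), the variables~$Y_B$ are independent, and $Y_B$ counts the entries equal to $q_B$ in a uniform sample of size~$m_B$, drawn without replacement from the list of $B$. The expectation of a continuous convex function of such a count does not decrease if the sample is drawn with replacement instead~\cite[Theorem~4]{Hoeffding63}. For $0 < t \le 1$ we have $1 - e^{-t} \ge t/2$, and hence
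\[
\Exp\big[e^{-tY_B}\big] \le \Big(1 - \frac{1-e^{-t}}{|Q|}\Big)^{m_B} \le \exp\Big(-\frac{t\, m_B}{2|Q|}\Big) \enspace.
\]
Multiplying these bounds and removing the conditioning yields
\[
\Exp\big[\exp(-t z_{i-1})\big] \le \Exp\big[\exp(-t z_i/(2|Q|))\big] \enspace.
\]
We apply this for $i = 1, \ldots, k$ with $t = (2|Q|)^{-(i-1)}$. The algorithm can only succeed if $z_0 = 0$, and
\[
\Pr[z_0 = 0] \le \Exp\big[e^{-z_0}\big] \le \exp\big(-M/(2|Q|)^k\big) \le \exp\big(-n/(cT^k)\big) \enspace,
\]
as required.
\qed
\end{proof}

Theorem~\ref{thm_main} follows by putting the three lemmas together.

\begin{proof}
By Lemma~\ref{lem_depth}, $\depth(\Pi)$ is positive and computable. If it is infinite, then the first case holds by Lemma~\ref{lem_upper}. If $\depth(\Pi) = k$ is finite, then Lemma~\ref{lem_upper} provides the deterministic algorithm of the second case. For an online algorithm of locality~$T(n) = o(n^{1/k})$, we may assume $T(n) \ge 1$. Then, $n/T(n)^k$ tends to infinity, so the success probability tends to zero by Lemma~\ref{lem_lower}. Finally, the two cases exclude each other, since a LOCAL algorithm is an online algorithm and $\log n = o(n^{1/k})$.
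\qed
\end{proof}

Akbari et al.~\cite{Akbari25} showed that randomized online algorithms simulate, with the same asymptotic locality, each of the following models: LOCAL with shared randomness, quantum-LOCAL with or without shared entanglement, bounded-dependence distributions, non-signaling distributions, SLOCAL, and dynamic-LOCAL. All of these in turn simulate deterministic LOCAL algorithms. Hence, we obtain a common classification.

\begin{corollary}
\label{cor_models}
Let $\Pi$ be a solvable LCL on trees and let $\mathcal{M}$ be randomized online-LOCAL or one of the models just listed.
\begin{enumerate}
\item For every integer~$k \ge 1$, $\Pi$ has locality~$\Theta(n^{1/k})$ in $\mathcal{M}$ if and only if it has locality~$\Theta(n^{1/k})$ in the deterministic LOCAL model.
\item $\Pi$ has locality~$n^{o(1)}$ in $\mathcal{M}$ if and only if it has locality~$O(\log n)$ in the deterministic LOCAL model.
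\end{enumerate}
\end{corollary}


\section{The Bound on the Success Probability Is Tight}
\label{sec_tight}
Theorem~\ref{thm_main} leaves room for online or quantum algorithms to be more likely to succeed than classical ones when the locality is too small. This section shows that they gain at most a constant factor in the exponent: the bound of Lemma~\ref{lem_lower} is attained with private random bits, for every problem of finite depth.

\begin{theorem}
\label{thm_tight}
Let $\Pi$ be solvable with $\depth(\Pi) = k < \infty$. There is a constant~$C$ such that for $C\log^* n \le T \le n^{1/k}/C$, the best success probability with locality~$T$ is $\exp(-\Theta(n/T^k))$, both for randomized LOCAL algorithms and for randomized online algorithms.
\end{theorem}

\begin{proof}
In view of Lemma~\ref{lem_lower}, it suffices to give, for every $\gamma \ge 2$, a randomized LOCAL algorithm of locality~$O(\gamma + \log^* n)$ that succeeds with probability $\exp(-O(n/\gamma^k))$. The theorem then follows by picking $\gamma$ to be a small constant multiple of $T$.

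Fix a $(k-1)$-chain. Run the deletion process from the proof of Lemma~\ref{lem_upper} up to and including the rake steps of phase~$k$, and send the messages as before. Let $F$ be the remaining forest. It has at most $m = n(2\ell/\gamma)^{k-1}$ nodes and satisfies~(\ref{eq_count}). All messages it has received are in $X_{k-1}$. By Remark~\ref{rem_extend}, it has a valid labeling~$\lambda$ that respects them.

Every node whose degree in $F$ is not two becomes a \emph{guesser}, and every other node of $F$ does so independently with probability~$1/\gamma$. A guesser labels its half-edges uniformly at random. Each maximal path of non-guessers that has at most $2\gamma$ nodes picks a valid labeling that respects its messages and fits the two adjacent guessers, if there is one. Afterwards, the deleted nodes are labeled as before. A node for which these rules fail outputs arbitrary labels. This takes $O(\gamma + \log^* n)$ rounds.

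For the analysis, divide every maximal path of nodes of degree two in $F$ into intervals of exactly $\gamma$ nodes, followed by one shorter, possibly empty, interval. By~(\ref{eq_count}), there are at most $3m/\gamma$ intervals. Consider the event that each full interval contains exactly one guesser and each shorter interval contains none. Each interval meets its requirement independently, with probability at least $(1-1/\gamma)^{\gamma-1} \ge 1/e$. In this event, every path of non-guessers has fewer than $2\gamma$ nodes, and there are at most $3m/\gamma$ guessers. If all of them agree with $\lambda$, then every path of non-guessers can be labeled and the algorithm produces a solution. So, the success probability is at least $(e\,|Q|^{\Delta})^{-3m/\gamma} = \exp(-O(n/\gamma^k))$.
\qed
\end{proof}


\section{Conclusion}
\label{sec_conc}
We classified the LCLs of super-logarithmic locality on bounded-degree trees in the randomized online-LOCAL model. The locality is determined by the number of rounds that Player~$O$ survives in a finite game over path profiles, and the same number determines the deterministic distributed complexity. Consequently, neither quantum communication nor shared randomness nor global memory changes the asymptotic locality of such a problem. For smaller locality, these resources improve the success probability by at most a constant factor in the exponent.

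The finite game does not distinguish between problems of infinite depth. For them, it only gives the upper bound~$O(\log n)$, and the models are known to differ in this region.

Our algorithms use the number of nodes to choose the parameter~$\gamma$. The classical landscape on trees is known to depend on how much the nodes know about $n$~\cite{Know26}. Lemma~\ref{lem_lower} holds even if $n$ is known exactly, but it need not be tight otherwise, and we do not know whether the models still agree in that setting.

Finally, the lower bound uses that the blocks meet the rest of the instance in two edges only, so that their profiles range over a finite set. It would be interesting to know for which larger classes of graphs the majority argument still turns an online algorithm into a distributed one.


\begin{thebibliography}{99}

\bibitem{Akbari25}
Akbari, A., Coiteux-Roy, X., d'Amore, F., Le~Gall, F., Lievonen, H., Melnyk, D., Modanese, A., Pai, S., Renou, M.O., Rozho\v{n}, V., Suomela, J.: Online locality meets distributed quantum computing. In: STOC 2025

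\bibitem{Akbari23}
Akbari, A., Eslami, N., Lievonen, H., Melnyk, D., S\"arkij\"arvi, J., Suomela, J.: Locality in online, dynamic, sequential, and distributed graph algorithms. In: ICALP 2023

\bibitem{Know26}
Balliu, A., Brandt, S., Kuhn, F., Olivetti, D., Picavet, T., Schmid, G.: The distributed complexity landscape on trees depends on the knowledge about the network size. arXiv:2605.12787 (2026)

\bibitem{BBOS21}
Balliu, A., Brandt, S., Olivetti, D., Suomela, J.: Almost global problems in the LOCAL model. Distributed Computing 34(4), 259--281 (2021)

\bibitem{BCMOS21}
Balliu, A., Censor-Hillel, K., Maus, Y., Olivetti, D., Suomela, J.: Locally checkable labelings with small messages. In: DISC 2021

\bibitem{Shared25}
Balliu, A., Ghaffari, M., Kuhn, F., Modanese, A., Olivetti, D., Rabie, M., Suomela, J., Uitto, J.: Shared randomness helps with local distributed problems. In: ICALP 2025

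\bibitem{Chang20}
Chang, Y.J.: The complexity landscape of distributed locally checkable problems on trees. In: DISC 2020

\bibitem{CKP19}
Chang, Y.J., Kopelowitz, T., Pettie, S.: An exponential separation between randomized and deterministic complexity in the LOCAL model. SIAM J. Comput. 48(1), 122--143 (2019)

\bibitem{CP19}
Chang, Y.J., Pettie, S.: A time hierarchy theorem for the LOCAL model. SIAM J. Comput. 48(1), 33--69 (2019)

\bibitem{DL26}
d'Amore, F., Lievonen, H.: Superlogarithmic gap result for LCLs on trees in quantum-LOCAL. arXiv:2608.16854 (2026)

\bibitem{Dhar24}
Dhar, A., Kujawa, E., Lievonen, H., Modanese, A., Muftuoglu, M., Studen\'y, J., Suomela, J.: Local problems in trees across a wide range of distributed models. In: OPODIS 2024. arXiv:2409.13795

\bibitem{FLS26}
Flin, M., Li, L., Suomela, J.: Quantum advantage for distributed symmetry breaking. arXiv:2609.26788 (2026)

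\bibitem{GS17}
Ghaffari, M., Su, H.H.: Distributed degree splitting, edge coloring, and orientations. In: SODA 2017

\bibitem{Hoeffding63}
Hoeffding, W.: Probability inequalities for sums of bounded random variables. J. Amer. Statist. Assoc. 58(301), 13--30 (1963)

\bibitem{HKT12}
Holtmann, M., Kaiser, {\L}., Thomas, W.: Degrees of lookahead in regular infinite games. Log. Methods Comput. Sci. 8(3) (2012)

\bibitem{KZ16}
Klein, F., Zimmermann, M.: How much lookahead is needed to win infinite games? Log. Methods Comput. Sci. 12(3) (2016)

\bibitem{Linial92}
Linial, N.: Locality in distributed graph algorithms. SIAM J. Comput. 21(1), 193--201 (1992)

\bibitem{MR85}
Miller, G.L., Reif, J.H.: Parallel tree contraction and its application. In: FOCS 1985

\bibitem{NS95}
Naor, M., Stockmeyer, L.: What can be computed locally? SIAM J. Comput. 24(6), 1259--1277 (1995)

\bibitem{Zimmermann15}
Zimmermann, M.: Delay games with WMSO$+$U winning conditions. In: CSR 2015. Full version in RAIRO Theor. Informatics Appl. 50(2) (2016)

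\end{thebibliography}

\end{document}
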